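\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\bfb}{\mathbf b}
\newcommand{\bfc}{\mathbf c}
\newcommand{\calV}{\mathcal V}
\newcommand{\calM}{\mathcal M}
\newcommand{\calG}{\mathcal G}
\newcommand{\calW}{\mathcal W}
\newcommand{\calP}{\mathcal P}
\newcommand{\calK}{\mathcal K}
\newcommand{\calO}{\mathcal O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Heat kernel asymptotics on affine buildings in the whole space-time range}
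\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite range isotropic random walk on a thick regular affine building we prove an asymptotic formula for $p(n;x,y)$ with relative error $\calO(n^{-\varepsilon})$, uniformly over all pairs with $p(n;x,y)>0$. The formula holds up to the walls of the Weyl chamber and up to the boundary of Cram\'er's zone, where a Poisson factor appears.
\end{abstract}
\maketitle

\section{Introduction}

On a Riemannian symmetric space of non-compact type, the size of the heat kernel is known at all times and all points \cite{AJ,AO}. Over a non-Archimedean field the symmetric space gives way to an affine building, and the heat kernel to the transition density of an isotropic random walk. A walk of finite range has finite speed, so its kernel has a front, with no counterpart on symmetric spaces. This paper determines the asymptotic behavior of the kernel everywhere, the front included.

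For fixed endpoints, the asymptotic behavior was found by Sawyer \cite{Saw} on trees, by Cartwright and Woess \cite{CW} in type $\tilde A_r$, and by Parkinson \cite{P3} in general. Moving endpoints on trees were treated by Lalley \cite{Lal} and, in continuous time, by Papageorgiou \cite{Pap}. Anker, Schapira and Trojan \cite{AST} proved two-sided bounds for a distinguished walk in type $\tilde A_r$, which are global when $r=2$. The most general result is Trojan's asymptotic formula \cite{T}, which underlies the recent work on Martin compactifications \cite{RT} and caloric functions \cite{PT}.

To describe it, consider an irreducible, thick, locally finite, regular affine building. Its root system $\Phi\subset\mathfrak a$ has rank $r$ and may be non-reduced. Let $P$ be the co-weight lattice, $\rho$ the sum of the fundamental co-weights, $\Phi^{++}$ the set of indivisible positive roots, and $\ell=|\Phi^{++}|$. Fix any finite range isotropic random walk on good vertices, other than the one that never moves, and put $p(n;x)=p(n;O,x)$. The Gelfand--Fourier transform of the walk is $\varrho\kappa$, where
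\[
\kappa(z)=\sum_{v\in\calV}c_ve^{\ip zv},\qquad \calV\subset P,\quad c_v>0,\quad \kappa(0)=1 .
\]
Cram\'er's zone $\calM$ is the interior of $\conv\calV$. For $\delta\in\calM$ let $s=s(\delta)$ solve $\nabla\log\kappa(s)=\delta$, and let $\phi(\delta)=\ip s\delta-\log\kappa(s)$. It is shown in \cite{T} that there are $\eta\ge1$ and $c>0$ with
\begin{equation}\label{eq:eta}
e^{\ip sv}\ge c\,\kappa(s)\dist(\delta,\partial\calM)^\eta,\qquad v\in\calV,\ \delta\in\calM .
\end{equation}
Let $x$ lie on the sphere $V_\omega(O)$, and put $\delta=\omega/n$ and $d=\dist(\delta,\partial\calM)$. For irreducible aperiodic walks, the main theorem of \cite{T} gives the asymptotic behavior of $p(n;x)$ under two conditions. First, $nd^{2\eta}\to\infty$. Second, for each positive root $\alpha$, either $\ip\delta\alpha$ stays away from zero or $\ip\delta\alpha d^{-2\eta}\to0$. In the latter case $\ip\delta\alpha d^{-2\eta}$ enters the error term. We remove all these assumptions.

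If $p(n;x)>0$ then $\omega/n\in\overline\calM$. Choose any real $N\in[n,n+1]$ with $\omega/N\in\calM$; the choice $N=n+1$ is always possible. Put
\[
s=s(\omega/N),\qquad m_v=N\frac{c_ve^{\ip sv}}{\kappa(s)},\qquad
M_\alpha=\sum_{v:\,\ip v\alpha>0}\ip v\alpha\,m_v\sum_{j=0}^{\ip v\alpha-1}e^{-j\ip s{\alpha^\vee}} .
\]
One should think of $m_v$ as the expected number of steps equal to $v$ on the way to $\omega$. We work in the space-time lattice $\ZZ\times P$, identify $P$ with $\{0\}\times P$, and write $\hat v=(1,v)$ and $\hat\omega=(n,\omega)$.

Let $L\subseteq\calV$ be a non-empty set, meant to consist of the frequent steps. Let $\Lambda$ be the group generated by $\{\hat v:v\in L\}$, and $\Sigma$ the set of roots orthogonal to $L$. We define a \emph{Gaussian factor}, a \emph{wall factor} and a \emph{Poisson factor} by
\begin{align*}
\calG_L&=\sqrt{2\pi n}\;\det\Big(2\pi\sum_{v\in L}m_v\,\hat v\hat v^{\mathsf T}\Big)^{-1/2},\\
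\calW_L&=\Big(\prod_{\alpha\in\Phi^{++}\setminus\Sigma}\frac{\ip{\omega+\rho}\alpha-\partial_\alpha}{M_\alpha}\Big)\frac{\bfb_\Sigma(z)}{\bfb(z)}\bigg|_{z=s},\\
\calP_L&=\sum_\beta\gamma_\beta\,e^{-\ip s\beta}\;\mathbb P\Big(\sum_{v\in\calV\setminus L}Y_v\hat v\in\hat\omega+\beta+\Lambda\Big).
\end{align*}
In the determinant the vectors are written in a basis of $\Lambda$. The derivative $\partial_\alpha$ is taken in $z$ along $\alpha$, and the $Y_v$ are independent Poisson variables with means $m_v$. The function $\bfb$ is the numerator of Macdonald's $\bfc$-function, $\bfb_\Sigma$ and $\bfc_\Sigma$ are the corresponding products over $\Sigma$, and $1/\bfc_\Sigma(z)=\sum_\beta\gamma_\beta e^{-\ip z\beta}$. These functions and the fundamental character $\chi_0$ are recalled in Section \ref{sec:sph}. When $\Sigma=\emptyset$, the factor $\calP_L$ is a single probability.

\begin{main}\label{thm:A}
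Let $\varepsilon=\frac12(\ell+3)^{-|\calV|}$ and $K_j=n^{\varepsilon(\ell+3)^j}$. For all sufficiently large $n$, and uniformly over all $\omega$ and $x\in V_\omega(O)$ with $p(n;x)>0$,
\[
p(n;x)=\chi_0(\omega)^{-\frac12}\varrho^n\kappa(s)^ne^{-\ip s\omega}\,\calG_L\calW_L\calP_L\,\big(1+\calO(n^{-\varepsilon})\big).
\]
Here $L=\{v:m_v\ge K_{j+1}\}$, where $j\ge0$ is the first index such that no $m_v$ lies in $(K_j,K_{j+1})$.
\end{main}

We have not tried to optimize $\varepsilon$. Away from the front the Poisson factor disappears, and there we obtain the best possible order of the error.

\begin{main}\label{thm:B}
Let $\Lambda_0$ be the group generated by $\{\hat v:v\in\calV\}$. Suppose that $\hat\omega\in\Lambda_0$ and $\delta=\omega/n\in\calM$, and take $N=n$. Let $R$ be the largest number such that $\{\hat v:m_v\ge R\}$ generates $\Lambda_0$. If $R$ exceeds a constant, then for $x\in V_\omega(O)$,
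\[
p(n;x)=(2\pi n)^{-\frac r2}(\det B_s)^{-\frac12}\,\chi_0(\omega)^{-\frac12}\varrho^ne^{-n\phi(\delta)}\,\calW_\calV\,\big(1+\calO(R^{-1})\big),
\]
where $B_s$ is the covariance matrix of the distribution $(m_v/n)_{v\in\calV}$ in a basis of the lattice generated by $\calV-\calV$. One always has $R\ge cn\dist(\delta,\partial\calM)^\eta$. If the walk jumps uniformly to a single sphere, then $R\ge cn\dist(\delta,\partial\calM)$.
\end{main}

Thus on compact subsets of $\calM$ a single formula holds with error $\calO(n^{-1})$, at any distance from the walls. Remarks \ref{rem:1} and \ref{rem:2} show that the error $\calO(R^{-1})$ is sharp, and that in general $R$ cannot be replaced by $n\dist(\delta,\partial\calM)$.

Both results follow from Theorem \ref{thm:1}, whose proof runs as follows. We write $p(n;x)$ as a coefficient of an exponential generating series, which splits into frequent and rare steps. For the frequent steps we move the contour to the saddle point, as in \cite{T}, and remove the Weyl denominator by integrating by parts. This last idea comes from \cite{AST}, where it rests on an exact identity for a special walk. An approximate identity turns out to suffice. The rare steps give a sum with signs, which may be smaller than every error estimated in absolute value. We control it through positivity in the spherical algebra of $\Sigma$, obtained from triangles in the building. The passage to $\Sigma$ by a long translation is known from \cite{HKM} and, for $\Sigma=\emptyset$, from \cite{P1}.

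\subsection{Organization of the paper}
Section \ref{sec:2} contains three lemmas that do not involve buildings. Section \ref{sec:3} recalls spherical analysis and proves the positivity statements. The main theorem is proved in Section \ref{sec:4}, except for the exceptional buildings of type $BC_r$, which are handled in Appendix \ref{app}. Positive constants $C$, $c$, and those implied by $\calO$ and $\asymp$, depend only on the building and the walk, or in Section \ref{sec:2} on the fixed data of each lemma.

\section{Analytic and combinatorial preliminaries}\label{sec:2}

We need a Laplace method that allows several scales, a rule for moving invariant functions past certain differential operators, and a fact about monoids.

\subsection{Laplace method with several scales}
Fix vectors $\hat v$, indexed by a finite set $L$, that generate a lattice $\Lambda$ in a Euclidean space. We represent the torus $T=\spn\Lambda/2\pi\Lambda^*$ by a parallelepiped centered at $0$ and give it mass one. For numbers $m_v>0$ let
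\[
\varphi(\theta)=\sum_{v\in L}m_v\big(e^{i\ip\theta{\hat v}}-1-i\ip\theta{\hat v}\big),\qquad D=-\Re\varphi,\qquad
G=\det\Big(2\pi\sum_{v\in L}m_v\hat v\hat v^{\mathsf T}\Big)^{-1/2},
\]
with the determinant computed in a basis of $\Lambda$.

\begin{lemma}\label{lem:laplace}
Fix $c,k>0$. Suppose that $\{\hat v:m_v\ge R\}$ generates $\Lambda$, where $R\ge1$. Then $\int_Te^{-cD}\,d\theta\le CG$. If $h$ and its derivatives of order at most two are bounded by $(1+D)^k$, then
\[
\int_Te^\varphi h\,d\theta=G\big(h(0)+\calO(R^{-1})\big).
\]
\end{lemma}

\begin{proof}
Let $B(\theta)=\sum m_v\ip\theta{\hat v}^2$, so that $G$ is the integral of $e^{-B/2}$ over $\spn\Lambda$. On a small fixed ball $T_0$ around $0$ we have $D\asymp B\ge c'R|\theta|^2$. By compactness, $D\ge c'R$ on $T\setminus T_0$.

The function $\sqrt D$ is even and subadditive, since $2D=\sum m_v|e^{i\ip\theta{\hat v}}-1|^2$. Cutting $T$ into small pieces, we see that $\{D\le t\}$ is covered by boundedly many translates of $T_0\cap\{D\le4t\}$. Its measure is therefore at most $CG\,t^{(\operatorname{rank}\Lambda)/2}$. This gives the first assertion, and shows that $T\setminus T_0$ contributes $\calO(G/R)$ to the second.

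On $T_0$ we have $\varphi=-B/2+\varphi_3+\calO(|\theta|^2B)$, with a cubic form $\varphi_3=\calO(|\theta|B)$. Hence
\[
e^\varphi h=e^{-B/2}\big(h(0)+\ip{\nabla h(0)}\theta+h(0)\varphi_3\big)+\calO\big(|\theta|^2e^{-c'B}\big).
\]
The odd terms integrate to zero, and $|\theta|^2\le CB/R$.
\end{proof}

\subsection{Derivatives of invariant functions}
Let $\Psi$ be a root system in a subspace of a Euclidean space, with Weyl group $W_\Psi$ and indivisible positive roots $\Psi^{++}$. Write
\[
\pi_\Psi(\lambda)=\prod_{\alpha\in\Psi^{++}}\ip\lambda\alpha,\qquad
\pi_\Psi(\lambda-\partial)=\prod_{\alpha\in\Psi^{++}}\big(\ip\lambda\alpha-\partial_\alpha\big).
\]
If $z_0\perp\Psi$, the functions $g,h$ are analytic near $z_0$, and $g$ is $W_\Psi$-invariant, then
\begin{equation}\label{eq:exact}
\pi_\Psi(\lambda-\partial)(gh)(z_0)=g(z_0)\,\pi_\Psi(\lambda-\partial)h(z_0).
\end{equation}
This is classical. Multiplying $h$ by $e^{-\ip z\lambda}$ reduces it to $\lambda=0$. Then neither side changes when $h$ is replaced by its anti-invariant part. That part vanishes at $z_0$ to order $|\Psi^{++}|$, so no derivative can fall on $g$.

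We need an approximate version. For a $\Psi$-dominant point $z$, let $\calK_\Psi(z)$ be the set of $\Psi$-dominant points of $\conv(W_\Psi z)$. Let $\|h\|_k$ be the supremum over this set of the moduli of all derivatives of $h$ of order at most $k$.

\begin{lemma}\label{lem:inv}
Suppose that $\ip\lambda\alpha\ge1$ and $0\le\ip z\alpha\le t\ip\lambda\alpha$ for all $\alpha\in\Psi^{++}$. Let $g$ be analytic and $W_\Psi$-invariant near $\conv(W_\Psi z)$, and let $h$ be analytic near $\calK_\Psi(z)$. Then, with $k=|\Psi^{++}|+1$,
\[
\big|\pi_\Psi(\lambda-\partial)(gh)(z)-g(z)\,\pi_\Psi(\lambda-\partial)h(z)\big|\le Ct\,\pi_\Psi(\lambda)\|g\|_k\|h\|_k .
\]
\end{lemma}

\begin{proof}
Denote the difference, as a function of the point, by $X_\Psi(h)$. We use induction on the rank, starting from $\Psi=\emptyset$. Delete a simple root $\alpha$ for which $\lambda_*=\ip\lambda\alpha$ is largest, and let $\Psi'$ be generated by the remaining ones. Then $\calK_{\Psi'}(z)\subseteq\calK_\Psi(z)$. Write $\pi_\Psi=\pi_{\Psi'}\pi''$. We have
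\[
X_\Psi(h)=X_{\Psi'}\big(\pi''(\lambda-\partial)h\big)+Y,\qquad
Y=\pi_{\Psi'}(\lambda-\partial)\big(\pi''(\lambda-\partial)(gh)-g\,\pi''(\lambda-\partial)h\big).
\]
The first term is bounded by induction. Every factor of $\pi''(\lambda)$ is at least $\lambda_*$, and each term of $Y$ lacks one of them. Hence $\|Y\|_1\le C\lambda_*^{-1}\pi_\Psi(\lambda)\|g\|_k\|h\|_k$. Let $z_0\in\calK_\Psi(z)$ be the barycenter of $W_\Psi z$. By \eqref{eq:exact} for $\Psi$ and for $\Psi'$, we have $Y(z_0)=0$. Since $|z-z_0|\le Ct\lambda_*$, the mean value theorem completes the proof.
\end{proof}

\subsection{Small elements of a monoid}
\begin{lemma}\label{lem:monoid}
Fix a subgroup $\Lambda$ and a submonoid $Z$ of $\ZZ^d$. Suppose that $Z$ lies in a rational polyhedral cone, each lattice point of which has a positive multiple in $Z$. Then $Z$ is finitely generated. Moreover, for every $y_0\in\ZZ^d$ and $y\in Z\cap(y_0+\Lambda)$ there is $y'\in Z\cap(y_0+\Lambda)$ with $y-y'\in Z$ and $|y'|\le C|y_0|$.
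\end{lemma}

\begin{proof}
Choose a finitely generated $Z_0\subseteq Z$ spanning the cone. The lattice points of the cone form finitely many translates of $Z_0$. So $\mathbb C[Z]$ is a submodule of a finite module over the Noetherian ring $\mathbb C[Z_0]$, and $Z$ has finitely many generators $y_i$.

Let $e_j$ run over the standard basis vectors and their negatives. By Gordan's lemma, the tuples $(k_i,l_j)$ of non-negative integers with $\sum k_iy_i-\sum l_je_j\in\Lambda$ form a finitely generated monoid. Write $y=\sum k_iy_i$ and $y_0=\sum l_je_j$ with $\sum l_j\le C|y_0|$, and decompose this tuple into generators. At most $\sum l_j$ summands have a non-zero $l$-part. The $k$-part of their sum defines $y'$.
\end{proof}

\section{Affine buildings}\label{sec:3}

We follow the conventions of \cite{P1,P2,T}, and refer to \cite{Bou} for root systems and to \cite{Ron} for buildings. No group is assumed to act.

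\subsection{Root systems and saturated sets}
Let $\alpha_1,\dots,\alpha_r$ be the simple roots, $W_0$ the Weyl group, and $r_\alpha v=v-\ip v\alpha\alpha^\vee$. Put $\tilde\alpha=\alpha^\vee$ if $2\alpha\notin\Phi$, and $\tilde\alpha=\alpha^\vee/2$ otherwise. A \emph{Levi subsystem} is a set $\Theta=\Phi\cap\spn\Theta$. We write $\Theta^{++}=\Theta\cap\Phi^{++}$. The co-root lattice of $\Theta$ is $Q_\Theta$, and $Q_\Theta^+$ is the monoid generated by its positive co-roots. The index $\Theta$ is omitted when $\Theta=\Phi$.

A subset of $P$ is \emph{$\Theta$-saturated} if, for each $\alpha\in\Theta$, it is a union of strings $\{v,v-\tilde\alpha,\dots,r_\alpha v\}$. The sum of two such strings is again one, so sums of saturated sets are saturated. We use the following standard facts. The co-roots together with $0$ form a saturated set. For $\Theta$-dominant $\mu$, the smallest $\Theta$-saturated set $\Pi^\Theta_\mu$ containing $\mu$ consists of the $W_\Theta$-orbits of the $\Theta$-dominant elements of $\mu-Q_\Theta^+$, and it lies in $\conv(W_\Theta\mu)$. Each element of $\Pi_\mu$ is joined to $\mu$ by a chain in $\Pi_\mu$ with increments among $\tilde\alpha_1,\dots,\tilde\alpha_r$.

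\subsection{Spherical harmonic analysis}\label{sec:sph}
Let $q_0,\dots,q_r\ge2$ be the parameters of the building, and let $q_\alpha=q_i$ for $\alpha\in W_0\alpha_i$. The type $BC_r$ is used only when $q_0\ne q_r$, and then we put $a=\sqrt{q_0q_r}$ and $b=\sqrt{q_r/q_0}$. The case $b<1$ is called \emph{exceptional}, and all other cases \emph{standard}. Write $e^\nu$ for $z\mapsto e^{\ip z\nu}$. For indivisible $\alpha$ let
\[
\bfb_\alpha=\begin{cases}1-q_\alpha^{-1}e^{-\tilde\alpha}&\text{if }2\alpha\notin\Phi,\\
(1-a^{-1}e^{-\tilde\alpha})(1+b^{-1}e^{-\tilde\alpha})&\text{if }2\alpha\in\Phi,\end{cases}
\qquad \bfc_\alpha=\frac{\bfb_\alpha}{1-e^{-\alpha^\vee}} .
\]
The products over $\Theta^{++}$ are $\bfb_\Theta$ and $\bfc_\Theta$. Such fractions are always expanded as formal series in $e^{-\tilde\alpha_1},\dots,e^{-\tilde\alpha_r}$. For $\Theta$-dominant $\mu\in P$, the sum
\[
S^\Theta_\mu=\sum_{w\in W_\Theta}w(e^\mu\bfc_\Theta)
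\]
is a $W_\Theta$-invariant Laurent polynomial with exponents in $\Pi^\Theta_\mu$. For $\alpha>0$ the series $\bfc_{-\alpha}$ has constant term $q_\alpha^{-1}$, so the coefficient of $e^\mu$ in $S_\mu^\Theta$ is positive. For $\Theta=\Phi$ it is the Poincar\'e polynomial $W_{0\mu}(q^{-1})$ of the stabilizer of $\mu$.

Let $H^\Theta_\mu$ be $S^\Theta_\mu$ divided by this coefficient, and put $H^\Theta_{w\mu}=H^\Theta_\mu$ for $w\in W_\Theta$. These polynomials form a basis of the invariants and do not depend on the choice of positive roots. For invariant $g$, let $[g]^\Theta_\nu$ be the coefficient of $H^\Theta_\nu$ in $g$, and let $\supp_\Theta g=\{\nu\in P:[g]_\nu^\Theta\ne0\}$. By triangularity, $\supp_\Theta g$ lies in every $\Theta$-saturated set containing the exponents of $g$.

\begin{lemma}\label{lem:coef}
For $\Theta$-dominant $\nu$, the number $[g]^\Theta_\nu$ is the coefficient of $e^\nu$ in $g/\bfc_\Theta$.
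\end{lemma}

\begin{proof}
For $\Theta$-dominant $\mu,\nu$, let $t_{\mu\nu}$ be the coefficient of $e^\nu$ in $S^\Theta_\mu/\bfc_\Theta$. It vanishes unless $\nu\in\mu-Q^+_\Theta$, and $t_{\mu\mu}$ is the leading coefficient of $S_\mu^\Theta$. It is a polynomial in $q_\alpha^{-1},a^{-1},b^{-1}$. When these parameters are small and real, the series $1/\bfc_\Theta$ converges on $i\mathfrak a$. Symmetrizing, we then find that $t_{\mu\nu}$ is the mean value of $|W_\Theta|^{-1}S^\Theta_\mu\overline{S^\Theta_\nu}\,|\bfc_\Theta|^{-2}$. Thus $t_{\mu\nu}=t_{\nu\mu}$ for all values of the parameters, and so $t_{\mu\nu}=0$ for $\mu\ne\nu$.
\end{proof}

Let $V_\lambda(x)$ be the set of good vertices at vector distance $\lambda\in P^+$ from $x$, and let $A_\lambda$ be the operator of averaging over $V_\lambda(x)$. The fundamental character $\chi_0$ is the multiplicative function on $P$ with
\[
|V_\lambda(x)|=\chi_0(\lambda)\,W_0(q^{-1})/W_{0\lambda}(q^{-1}),\qquad\lambda\in P^+ .
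\]
The Gelfand--Fourier transform $A_\lambda\mapsto\chi_0(\lambda)^{-1/2}W_0(q^{-1})^{-1}S_\lambda$ is an isomorphism of algebras. Both facts are proved in \cite{P1,P2}. Consequently, summation over $V_\lambda$ corresponds to $\chi_0(\lambda)^{1/2}H_\lambda$.

\subsection{Positivity}
We call $g$ \emph{$\Theta$-positive} if it is $W_\Theta$-invariant and $[g]^\Theta_\nu\ge0$ for all $\nu$.

\begin{lemma}\label{lem:pos}
Let $\Sigma\subseteq\Theta$ be Levi subsystems, and let $\mu,\nu\in P$.
\begin{enumerate}
\item[(i)] The product $H^\Theta_\mu H^\Theta_\nu$ is $\Theta$-positive. Its $\Theta$-support contains $\mu+\nu$. It also contains $\mu+\nu-\alpha^\vee$ whenever $\alpha\in\Theta$, $\ip\mu\alpha>0$ and $\ip\nu\alpha>0$.
\item[(ii)] The polynomial $H^\Theta_\mu$ is $\Sigma$-positive. Its $\Sigma$-support contains $\mu-\alpha^\vee$ whenever $\alpha\in\Theta\setminus\Sigma$ and $\ip\mu\alpha>0$.
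\end{enumerate}
\end{lemma}

\begin{proof}
We first prove (i) for $\Theta=\Phi$. Up to a positive factor, $[H_\mu H_\nu]_\lambda$ counts the triangles $x,y,z$ with $x,z$ fixed whose sides $xy$, $yz$, $xz$ have vector lengths conjugate to $\mu$, $\nu$, $\lambda$. The points $-\mu,0,\nu$ of an apartment give $\lambda=\mu+\nu$.

Next keep $x=-\mu$ and $y=0$. They lie in the closed half-apartments $\mathfrak h_1=\{\ip\cdot\alpha\le-1\}$ and $\mathfrak h_2=\{\ip\cdot\alpha\ge-1\}$, respectively. By thickness there is a third half-apartment $\mathfrak h_3$ with the same wall such that $\mathfrak h_1\cup\mathfrak h_3$ and $\mathfrak h_2\cup\mathfrak h_3$ are apartments. Let $z\in\mathfrak h_3$ have coordinate $r_\alpha\nu$ in the chart of $\mathfrak h_2\cup\mathfrak h_3$ that extends the chart of $\mathfrak h_2$. In the chart that extends that of $\mathfrak h_1$, its coordinate is the mirror image of $r_\alpha\nu$ in the wall, namely $\nu-\alpha^\vee$. This gives $\lambda=\mu+\nu-\alpha^\vee$.

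Now take $\xi\in P$ with $\Phi\cap\xi^\perp=\Sigma$, and choose the positive roots so that $\xi$ is dominant. As $k\to\infty$,
\begin{equation}\label{eq:limit}
e^{-k\xi}H^\Theta_{k\xi+\mu}\longrightarrow H^\Sigma_\mu\,\bfc_\Theta/\bfc_\Sigma,
\end{equation}
each coefficient being eventually constant. To see this, take $\mu$ to be $\Sigma$-dominant. In $e^{-k\xi}S^\Theta_{k\xi+\mu}$ the exponents of the terms with $w\notin W_\Sigma$ go to infinity, and the factor $\bfc_\Theta/\bfc_\Sigma$ is $W_\Sigma$-invariant.

The only exponent of $\bfc/\bfc_\Sigma$ orthogonal to $\xi$ is $0$. Hence Lemma \ref{lem:coef} and \eqref{eq:limit} give, for large $k$,
\[
[H^\Sigma_\mu H^\Sigma_\nu]^\Sigma_\lambda=[H_{k\xi+\mu}H_{k\xi+\nu}]_{2k\xi+\lambda},\qquad\lambda\in\mu+\nu+Q_\Sigma .
\]
For other $\lambda$ the left side is zero. This proves (i) for an arbitrary Levi subsystem. In the same way, for every $\lambda$ and large $k$,
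\[
[H^\Theta_\mu]^\Sigma_\lambda=[H^\Theta_\mu H^\Theta_{k\xi}]^\Theta_{k\xi+\lambda}.
\]
So (ii) follows from (i), once the sign of $\xi$ is chosen to make $\ip\xi\alpha>0$.
\end{proof}

Taking $\Sigma=\emptyset$ shows that $H^\Theta_\mu$ has non-negative coefficients. In particular $H^\Theta_\mu(0)\ge1$. This leads to a lower bound for the wall factor.

\begin{lemma}\label{lem:wall}
Let $\Psi$ be a Levi subsystem generated by simple roots. For every $C_1$ there is $c_1>0$ with the following property. If $\lambda\in\rho+P^+$ and $0\le\ip z\alpha\le\min\{C_1,c_1\ip\lambda\alpha\}$ for all $\alpha\in\Psi^{++}$, then
\[
\pi_\Psi(\lambda-\partial)\,\bfb_\Psi^{-1}(z)\ge c_1\pi_\Psi(\lambda).
\]
\end{lemma}

\begin{proof}
Otherwise take counterexamples $(\lambda_k,z_k)$ for $c_1=1/k$, with $z_k\in\spn\Psi$. Along a subsequence, $z_k\to z$, and for each simple root $\alpha$ of $\Psi$ the sequence $\ip{\lambda_k}\alpha$ is constant or tends to infinity. Let $\Upsilon$ be generated by the simple roots of the first kind. Then $z\perp\Upsilon$. The left side divided by $\pi_\Psi(\lambda_k)$ tends to $\pi_\Upsilon(\lambda)^{-1}\pi_\Upsilon(\lambda-\partial)\bfb_\Psi^{-1}(z)$, where $\lambda$ is any of the $\lambda_k$. It suffices to show that this limit is positive.

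The function $\bfb_\Psi^{-1}$ is the product of $\bfb_\Upsilon(-\,\cdot)$ and a $W_\Upsilon$-invariant function that is positive at $z$. By \eqref{eq:exact}, the limit is a positive multiple of $\pi_\Upsilon(\partial)(e^\lambda\bfb_\Upsilon)(0)$. On $\spn\Upsilon$, the alternating sum of $e^\lambda\bfb_\Upsilon$ over $W_\Upsilon$ is $S^\Upsilon_{\lambda-\rho}$ times the Weyl denominator. Using \eqref{eq:exact} again, we get $\pi_\Upsilon(\partial)(e^\lambda\bfb_\Upsilon)(0)=\pi_\Upsilon(\rho)S^\Upsilon_{\lambda-\rho}(0)>0$.
\end{proof}

\section{Asymptotics}\label{sec:4}

We first express the heat kernel as a coefficient of a formal series. We then prove Theorem \ref{thm:1} and deduce Theorems \ref{thm:A} and \ref{thm:B}.

\subsection{Random walks}
The transition operator is a finite convex combination of the $A_\lambda$, different from the identity. So $\kappa$ is $\Phi$-positive, and by Lemma \ref{lem:pos}(ii) it is $\Theta$-positive for every Levi subsystem $\Theta$.

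The set $\calV$ is saturated. Indeed, for $\alpha\in\Phi^{++}$ the coefficient of $e^{-j\tilde\alpha}$ in $\bfc_\alpha$ is one of $1$, $1-q_\alpha^{-1}$ and $b^{-1}-a^{-1}$, so it is positive for all $j\ge0$. Hence, when $\Theta$ has rank one, the exponents of $H^\Theta_\mu$ fill a whole string. Since $\Phi$ is irreducible, we also have $0\in\calM$.

By the choice of $s$,
\begin{equation}\label{eq:saddle}
\sum_{v\in\calV}m_v\hat v=(N,\omega),\qquad\text{and}\qquad \ip\omega\alpha=\big(1-e^{-\ip s{\alpha^\vee}}\big)M_\alpha .
\end{equation}
The second identity follows from the first by pairing $v$ with $r_\alpha v$. It shows that $s$ is dominant. From Section \ref{sec:sph} we get $p(n;x)=\chi_0(\omega)^{-1/2}\varrho^n[\kappa^n]_\omega$ for $x\in V_\omega(O)$, which vanishes unless $\omega/n\in\overline\calM$. By Lemma \ref{lem:coef},
\begin{equation}\label{eq:I}
p(n;x)=\chi_0(\omega)^{-\frac12}\varrho^n\,n!\,I,\qquad
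I=\text{the coefficient of $e^{\hat\omega}$ in }\ \bfc^{-1}\exp\Big(\sum_{v\in\calV}c_ve^{\hat v}\Big).
\end{equation}
We let $W_0$ act trivially on the time coordinate, and use the notation of Section \ref{sec:3} on $\ZZ\times P$. Put $\hat s=(\log(N/\kappa(s)),s)$, so that $m_v=c_ve^{\ip{\hat s}{\hat v}}$.

\subsection{Heat kernels}
\begin{theorem}\label{thm:1}
There is $C_0$ with the following property. Let $n\ge1$, $\omega\in P^+$, $N\in[n,n+1]$ and $\omega/N\in\calM$. Let $K\ge1$ and $R\ge C_0K^{\ell+2}$, and let $\emptyset\ne L\subseteq\calV$ satisfy one of the conditions
\begin{enumerate}
\item[(I)] $m_v\ge R$ for $v\in L$, and $m_v\le K$ for $v\notin L$;
\item[(II)] $L=\calV$, and $\{\hat v:m_v\ge R\}$ generates $\Lambda$.
\end{enumerate}
Then for $x\in V_\omega(O)$,
\[
p(n;x)=\chi_0(\omega)^{-\frac12}\varrho^n\kappa(s)^ne^{-\ip s\omega}\,\calG_L\calW_L\calP_L\,\big(1+\calO(K^{\ell+2}/R)\big).
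\]
Moreover, $\calP_L\ge0$ and $\calW_L\asymp\prod_{\alpha\in\Phi^{++}\setminus\Sigma}(1+\ip\omega\alpha)/M_\alpha$.
\end{theorem}

\begin{proof}
There are finitely many sets $L$, so constants may depend on $L$. We take $C_0$ as large as needed. The standard case is assumed only in Step 3; see Appendix \ref{app} for the exceptional one.

\medskip\noindent\emph{Step 1. Sorting the roots.}
Put $\tau=1+|\log b|$ in type $BC_r$, and $\tau=1$ otherwise. Let $\Gamma$ be the Levi subsystem generated by the simple roots with $\tilde\alpha_i\in\Lambda$. Let $\Psi$ be the one generated by the simple roots $\alpha_i\notin\Sigma$ with $\ip s{\tilde\alpha_i}\le\tau$. Note that $\Sigma\perp\Lambda$, and hence $\Sigma\perp\Gamma$.

\begin{claim}\label{cl:1}
\begin{enumerate}
\item[(a)] $\Sigma$ is generated by simple roots. For $\alpha\in\Phi^+\setminus\Sigma$ there is $v\in L$ with $\ip v\alpha>0$ and $m_v\ge R$. In particular $M_\alpha\ge R$.
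\item[(b)] $\Psi\subseteq\Gamma$. For $\alpha\in\Phi^+\setminus(\Sigma\cup\Psi)$ we have $\ip s{\alpha^\vee}>\tau$. For $\alpha\in\Phi^+\setminus(\Sigma\cup\Gamma)$ we have $e^{-\ip s{\alpha^\vee}}\le CK/R$.
\item[(c)] If $v\in L$, $v'\in\calV$ and $v'-v\in Q^++Q_\Psi$, then $m_{v'}\ge cm_v$ and $v'\in L$.
\end{enumerate}
\end{claim}

The roots orthogonal to $L'=\{v:m_v\ge R\}$ are exactly those of $\Sigma$. If $v\in L'$, $\alpha>0$ and $\ip v\alpha<0$, then $r_\alpha v\in L'$, because $s$ is dominant. This gives the second part of (a). It also shows that $\xi=\sum_{v\in L'}v$ is dominant, and that $r_{\alpha_i}L'=L'$ whenever $\ip\xi{\alpha_i}=0$. Let $\alpha\in\Sigma$ be positive. All simple roots occurring in $\alpha$ are orthogonal to $\xi$, so their reflections preserve $L'$, and hence $\Sigma$. These reflections generate a group acting irreducibly on the span of those simple roots. Therefore the simple roots lie in $\Sigma$, proving (a).

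If $\alpha_i\notin\Sigma\cup\Gamma$, take $v$ as in (a) for $\alpha_i$. Then $v-\tilde\alpha_i\in\calV\setminus L$, so $e^{-\ip s{\tilde\alpha_i}}\le CK/R$. This gives $\Psi\subseteq\Gamma$. Since $\Sigma\perp\Gamma$, a root outside $\Sigma\cup\Gamma$ involves a simple root outside $\Sigma\cup\Gamma$, and likewise for $\Sigma\cup\Psi$. This proves (b). In (c), the number $\ip s{v'-v}$ is bounded below, as $\calV$ is finite. Under (I) this forces $m_{v'}\ge cR>K$. The claim follows.

\medskip\noindent\emph{Step 2. Rare steps.}
Put
\[
f=\sum_{v\in L}c_ve^{\hat v},\qquad f_*=\sum_{v\notin L}c_ve^{\hat v},\qquad
\bfc_*=\frac{\bfc}{\bfc_\Sigma\bfc_\Gamma},\qquad X=f_*\sum_{v\in L}e^{-\hat v}.
\]
In this step $[\,\cdot\,]$ means $[\,\cdot\,]^\Sigma$. We apply it also to $W_\Sigma$-invariant series with finitely many terms in each coset of $Q_\Sigma$. The exponents of $e^f/\bfc_\Gamma$ lie in $\Lambda$, and all points of $\hat\omega+\Lambda$ are $\Sigma$-dominant. So by Lemma \ref{lem:coef},
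\begin{equation}\label{eq:u}
I=\text{the coefficient of $e^{\hat\omega}$ in }\ e^fu/\bfc_\Gamma,\qquad
u=\sum_{y\in\hat\omega+\Lambda}u_ye^y,\qquad u_y=[e^{f_*}/\bfc_*]_y .
\end{equation}
The series $u$ is $W_\Psi$-invariant, because $W_\Psi$ preserves $L$, $\bfc_*$, $\bfc_\Sigma$ and the coset $\hat\omega+\Lambda$.

Write $g\preceq g'$ if $|[g]_y|\le[g']_y$ for all $y$. By Lemma \ref{lem:pos}(i), such inequalities can be multiplied. The next claim lets us charge the terms of $1/\bfc_*$ to rare steps.

\begin{claim}\label{cl:2}
The polynomials $f_*$ and $X$ are $\Sigma$-positive, and $1/\bfc_*-1\preceq\sum_{j\ge1}(CX)^j$.
\end{claim}

For $v\in L$ we have $H^\Sigma_v=e^v$. If $0\ne\beta\in Q^+_\Sigma$, then $v+\beta\notin\calV$, by Claim \ref{cl:1}(c) and $L\perp\Sigma$. So $[\kappa]_v=c_v$. Removing from $\kappa$ the terms with $v\in L$ therefore preserves $\Sigma$-positivity. This proves the first assertion.

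We show next that $\supp_\Sigma X$ contains $\mathcal N=\{-\alpha^\vee:\alpha\in\Phi^+\setminus(\Sigma\cup\Gamma)\}$. Fix such an $\alpha$, let $\Theta=\Phi\cap\spn(\Sigma,\alpha)$, and take $v\in L$ with $\ip v\alpha>0$. Then $v$ is an exponent of $H^\Theta_\mu$ for some $\Theta$-dominant $\mu\in\supp_\Theta\kappa\subseteq\calV$. By Claim \ref{cl:1}(c), $\mu\in L$. We have $\ip\mu\alpha>0$, since otherwise $\mu\perp\Theta$ and $v=\mu$. As $\kappa$ is $\Theta$-positive, Lemma \ref{lem:pos}(ii) gives $\mu-\alpha^\vee\in\supp_\Sigma\kappa$.

It remains to check that $\mu-\alpha^\vee\notin L$. Both $\mu$ and $\mu-\alpha^\vee$ are joined to the dominant conjugate of $\mu$ by chains in $\calV$ with increments $\tilde\alpha_i$. If both were in $L$, the chains would lie in $L$ by Claim \ref{cl:1}(c). Their increments would lie in $\Lambda$, and then $\alpha\in\Gamma$, which is false. Hence $-\alpha^\vee\in\supp_\Sigma X$.

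The set $\mathcal N$ is $\Sigma$-saturated. So is its $j$-fold sum, which lies in $\supp_\Sigma X^j$ by Lemma \ref{lem:pos}(i). Now $1/\bfc_*=(1+g_1)/(1+g_2)$, where $g_1,g_2$ are $W_\Sigma$-invariant polynomials whose exponents are non-empty sums of at most $2\ell$ elements of $\mathcal N$. Thus $g_1,g_2\preceq C(X+\dots+X^{2\ell})$. Expanding the geometric series proves the claim.

\smallskip
Define
\[
U(t)=\sum_{y\in\hat\omega+\Lambda}[e^{tf_*}]_y\,e^{\ip{\hat s}y},\qquad U=U(1).
\]
This is a power series in $t$ with non-negative coefficients. Lemma \ref{lem:coef} gives
\begin{equation}\label{eq:UP}
U=e^{f_*(\hat s)}\calP_L .
\end{equation}
The series $\calP_L$ converges absolutely: the $\gamma_\beta$ grow at most exponentially, while the probabilities decay faster than exponentially in $\beta\in Q_\Sigma^+$, since $\Lambda\perp\Sigma$. We have no useful lower bound for $U$, so every error must be estimated by a multiple of $U$.

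\begin{claim}\label{cl:3}
We have $u(\hat s)=U\,(1+\calO(K/R))$, and
\[
\sum_y|u_y|\,e^{\ip{\hat s}y+h|y|}\le Ce^{CKh}\,U\qquad\text{for }0\le h\le r\tau+1 .
\]
\end{claim}

For $\Sigma$-dominant $y$ with time coordinate $k\ge0$, let $w(y)=[f_*^k]_y$, and let $Z=\{y:w(y)>0\}$. Since the $H^\Sigma_\mu$ are monic, positivity gives $w(y+y')\ge w(y)w(y')$. So $Z$ is a monoid. Evaluating $f_*^k$ at $0$ shows that the sum of $w(y)$ over the points with time coordinate $k$ is at most $1$. Each such point of $Z$ is an exponent of $f_*^k$, whence
\begin{equation}\label{eq:size}
e^{\ip{\hat s}y}\le(CK)^k .
\end{equation}

The monoid $Z$ lies in the $\Sigma$-dominant part of the cone spanned by $\supp_\Sigma f_*$. By Lemma \ref{lem:pos}(i), each lattice point of that part has a multiple in $Z$. So Lemma \ref{lem:monoid} applies. In particular $Z$ is finitely generated, and therefore $w(y)\ge c^k$ on $Z$.

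By \eqref{eq:saddle}, $\hat\omega$ is within distance $CK$ of $\spn\Lambda$, so $\hat\omega+\Lambda$ has a point of norm at most $CK$. Given $y\in Z\cap(\hat\omega+\Lambda)$, we thus find $y'\in Z\cap(\hat\omega+\Lambda)$ with $y-y'\in Z$ and with time coordinate $k'\le CK$. Keeping only the term $y'$ in $U$ gives
\[
e^{\ip{\hat s}{y'}}\le C^{k'}k'!\,U\le(CK)^{k'}U .
\]
Applying \eqref{eq:size} to $y-y'$, we get $e^{\ip{\hat s}y}\le(CK)^kU$. Summation yields $U(t)\le e^{CKt}U$ for $t\ge0$. If $U\neq0$, the function $\log U(e^t)$ is convex. So in all cases
\[
U(1+t)\le e^{CKt}U,\qquad t\ge0 .
\]

Take $t_0=e^{Ch}=1+\calO(h)$, with $C$ so large that $e^{h|y|}\le t_0^k$ on $Z$. For $j\ge1$,
\[
U^{(j)}(t_0)\le j!\,(K/j)^j\,U(t_0+j/K)\le(CK)^je^{CKh}U .
\]
Under (II) we have $f_*=0$ and $\bfc_*=1$. Under (I), each $v\in L$ satisfies $\hat v\in\Lambda$ and $e^{-\ip{\hat s}{\hat v}}\le1/R$. In both cases Claim \ref{cl:2} gives
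\[
\sum_{y\in\hat\omega+\Lambda}\big|u_y-[e^{f_*}]_y\big|\,e^{\ip{\hat s}y+h|y|}
\le\sum_{j\ge1}(C/R)^j\,U^{(j)}(t_0)\le C\frac KR\,e^{CKh}U .
\]
The same sum with $[e^{f_*}]_y$ in place of the difference is at most $U(t_0)$. This proves the claim.

\smallskip
Let $\calK=\calK_\Psi(\hat s)$. Its points are dominant and lie at bounded distance from $\hat s$. We apply Claim \ref{cl:3} with $h=1/K$. By invariance and convexity, for bounded $j$,
\begin{equation}\label{eq:du}
\text{the derivatives of $u$ of order $j$ are $\calO(K^jU)$ when }\Re z\in\calK .
\end{equation}

\medskip\noindent\emph{Step 3. Integration by parts.}
We use $T$, $\varphi$, $D$ and $G$ from Lemma \ref{lem:laplace}. Let $\Psi_1,\dots,\Psi_k$ be the irreducible components of $\Psi$. Put $\ell_i=|\Psi_i^{++}|$, $\pi_i=\pi_{\Psi_i}$, and
\[
\Delta_i=\prod_{\alpha\in\Psi_i^{++}}(1-e^{-\alpha^\vee}),\qquad
\sigma_i=\sum_{v\in L,\ v\not\perp\Psi_i}m_v,\qquad
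\Omega_i=\prod_{\alpha\in\Psi_i^{++}}\frac{\ip{\omega+\rho}\alpha}{M_\alpha},\qquad\Omega=\prod_i\Omega_i .
\]
Let $\alpha\in\Psi_i^{++}$. If $v\not\perp\Psi_i$, then by irreducibility some $W_{\Psi_i}$-conjugate of $v$ has positive product with $\alpha$. By Claim \ref{cl:1},
\begin{equation}\label{eq:sigma}
M_\alpha\asymp\sum_{v\in L,\ v\not\perp\alpha}m_v\asymp\sigma_i\ge R .
\end{equation}
In the standard case, $1/\bfc_\Gamma$ converges absolutely when $\Re z$ is dominant. So \eqref{eq:u} becomes
\begin{equation}\label{eq:int}
I=\int_Te^{f(z)-\ip z{\hat\omega}}\,\Delta_1\cdots\Delta_k\,\frac{h_0}{\bfb_\Psi}\,d\theta,\qquad z=\hat s+i\theta,\qquad h_0=u\,\frac{\bfc_\Psi}{\bfc_\Gamma}.
\end{equation}

The Laurent polynomial $e^{-f}\pi_i(\partial)e^f$ is anti-invariant under $W_{\Psi_i}$. It is therefore divisible by $\Delta_i$:
\begin{equation}\label{eq:F}
\pi_i(\partial)e^f=\Delta_iF_i\,e^f .
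\end{equation}
Let $\rho_i=\frac12\sum_{\alpha\in\Psi_i^{++}}\alpha^\vee$. Then $e^{-\rho_i}F_i$ is $W_\Psi$-invariant.

To find the size of $F_i$, note that for $\alpha\in\Psi_i^{++}$,
\[
\partial_\alpha f=(1-e^{-\alpha^\vee})f_\alpha,\qquad
f_\alpha=\sum_{v\in L,\ \ip v\alpha>0}\ip v\alpha c_v\sum_{j=0}^{\ip v\alpha-1}e^{\hat v-j\alpha^\vee},
\]
and $f_\alpha(\hat s)=M_\alpha+\calO(K)$. By Fa\`a di Bruno's formula, $\Delta_iF_i-\prod_\alpha\partial_\alpha f$ is a sum of products of fewer than $\ell_i$ derivatives of $f$ along roots of $\Psi_i$. Each of its boundedly many monomials is thus $\calO(\sigma_i^{\ell_i-1})$ at $\hat s$. Exact division by $1-e^{-\alpha^\vee}$ takes partial sums of coefficients along strings of bounded length, so it preserves this property. Hence, for $\Re z$ at bounded distance from $\hat s$,
\begin{equation}\label{eq:Fsize}
F_i=\prod_{\alpha\in\Psi_i^{++}}f_\alpha+\calO(\sigma_i^{\ell_i-1}),
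\end{equation}
and the derivatives of $F_i$ are $\calO(\sigma_i^{\ell_i})$. In particular, $F_i\asymp\sigma_i^{\ell_i}$ on $\calK$, and $F_i(\hat s)=(1+\calO(K/R))\prod_{\alpha\in\Psi_i^{++}}M_\alpha$.

By Claim \ref{cl:1}(c) and the Cauchy--Schwarz inequality, $|f_\alpha(\hat s+i\theta)-f_\alpha(\hat s)|\le C\sqrt{\sigma_iD(\theta)}$. Therefore
\begin{equation}\label{eq:cut}
|F_i(\hat s+i\theta)/F_i(\hat s)-1|\ge\tfrac14\quad\Longrightarrow\quad\sigma_i\le CD(\theta).
\end{equation}
Fix a smooth function $\psi$ on $\mathbb C$, supported in $|t-1|\le\frac12$ and equal to $1$ on $|t-1|\le\frac14$. Put $\psi_i=\psi(F_i/F_i(\hat s))$ and
\[
\mathcal T_ih=\pi_i(\omega-\partial)\Big(\frac{\psi_ih}{F_i}\Big)+(1-\psi_i)\Delta_ih .
\]
On functions of $\theta$, the operator $\partial_\alpha$ is $-\sqrt{-1}$ times the derivative along $\alpha\in\spn\Lambda$. By \eqref{eq:F} and integration by parts, $\Delta_ih$ may be replaced by $\mathcal T_ih$ in an integral of the form \eqref{eq:int}, whenever $e^{-\hat\omega}h$ is periodic. Also, $\mathcal T_i$ commutes with multiplication by $\Delta_j$ for $j\ne i$. Thus
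\[
I=e^{f(\hat s)-\ip{\hat s}{\hat\omega}}\int_Te^{\varphi(\theta)}e^{i\ip\theta{y_1}}E(\hat s+i\theta)\,d\theta,\qquad
E=\mathcal T_k\cdots\mathcal T_1\Big(\frac{h_0}{\bfb_\Psi}\Big),
\]
where $y_1=\sum_{v\in L}m_v\hat v-\hat\omega=\calO(K)$.

The operator $\mathcal T_i$ has order $\ell_i$. Its coefficients and their derivatives are $\calO(\Omega_i(1+D)^{\ell_i})$. For the first term this follows from \eqref{eq:sigma} and \eqref{eq:Fsize}. For the second it follows from \eqref{eq:cut} and $\Omega_i\ge c\sigma_i^{-\ell_i}$. By \eqref{eq:du}, the function $e^{i\ip\theta{y_1}}E$ and its derivatives of order at most two are then $\calO(K^{\ell+2}U\Omega(1+D)^\ell)$. Lemma \ref{lem:laplace} gives
\begin{equation}\label{eq:step3}
I=e^{f(\hat s)-\ip{\hat s}{\hat\omega}}\,G\,\big(E(\hat s)+\calO(U\Omega K^{\ell+2}/R)\big).
\end{equation}

\medskip\noindent\emph{Step 4. The wall factor.}
Near $\hat s$ all $\psi_i$ equal $1$. So $E(\hat s)=h_k(\hat s)$, where
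\[
h_i=\pi_i(\omega-\partial)\frac{h_{i-1}}{F_i\bfb_{\Psi_i}}
=e^{-\rho_i}\,\pi_i(\omega+\rho-\partial)\Big(\frac{e^{\rho_i}h_{i-1}}{F_i}\cdot\frac1{\bfb_{\Psi_i}}\Big).
\]
On $\calK$, the derivatives of $h_i$ of order $j$ are $\calO(K^{\ell_1+\dots+\ell_i+j}U\Omega_1\cdots\Omega_i)$. The function $e^{\rho_i}h_{i-1}/F_i$ is $W_{\Psi_i}$-invariant. By \eqref{eq:saddle} and $M_\alpha\ge R$,
\[
\ip s\alpha\le CR^{-1}\ip{\omega+\rho}\alpha,\qquad\alpha\in\Psi^{++}.
\]
So Lemma \ref{lem:inv} applies to each $h_i$, with $t=C/R$. Inserting the values of $F_i(\hat s)$ and $u(\hat s)$, we get
\begin{equation}\label{eq:step4}
E(\hat s)=U\calW'+\calO(U\Omega K^{\ell+1}/R),\qquad
\calW'=\frac{\bfc_\Psi}{\bfc_\Gamma}(s)\cdot\frac{\pi_\Psi(\omega+\rho-\partial)\bfb_\Psi^{-1}(s)}{\prod_{\alpha\in\Psi^{++}}M_\alpha}.
\end{equation}
By Lemma \ref{lem:wall} and Claim \ref{cl:1}(b), $\calW'\asymp\Omega$.

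We now compare $\calW'$ with $\calW_L$. For $\alpha\in\Phi^{++}\setminus(\Sigma\cup\Psi)$, the identity \eqref{eq:saddle} gives $\ip\omega\alpha\asymp M_\alpha$ and
\[
\frac{\ip{\omega+\rho}\alpha-\partial_\alpha}{M_\alpha}=1-e^{-\ip s{\alpha^\vee}}+\frac{\ip\rho\alpha-\partial_\alpha}{M_\alpha}.
\]
Dropping the last fraction changes $\calW_L$ by $\calO(\Omega/R)$. By Lemma \ref{lem:inv}, moving the $W_\Psi$-invariant function $\bfb_\Sigma\bfb_\Psi/\bfb$ past $\pi_\Psi(\omega+\rho-\partial)$ costs another $\calO(\Omega/R)$. What remains is $\calW'/\bfc_*(s)$, and $\bfc_*(s)=1+\calO(K/R)$ by Claim \ref{cl:1}(b). Hence $\calW_L=\calW'(1+\calO(K/R))\asymp\Omega$, which gives the stated size of $\calW_L$.

Finally, $f(\hat s)+f_*(\hat s)=N$ and $e^{-\ip{\hat s}{\hat\omega}}=N^{-n}\kappa(s)^ne^{-\ip s\omega}$. Stirling's formula gives $n!\,e^NN^{-n}=\sqrt{2\pi n}\,(1+\calO(1/n))$, and $R\le n+1$. The theorem follows from \eqref{eq:I}, \eqref{eq:UP}, \eqref{eq:step3} and \eqref{eq:step4}.
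\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For large $n$, the largest $m_v$ is at least $n/|\calV|\ge\sqrt n=K_{|\calV|}$. So one of the intervals $(K_j,K_{j+1})$ with $0\le j<|\calV|$ contains no $m_v$, and $L\ne\emptyset$. Apply Theorem \ref{thm:1}(I) with $K=K_j$ and $R=K_{j+1}=K^{\ell+3}$. The error is $\calO(1/K)=\calO(n^{-\varepsilon})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Apply Theorem \ref{thm:1}(II) with $K=1$. We have $\Sigma=\emptyset$, $\calP_\calV=1$, and $\det\sum m_v\hat v\hat v^{\mathsf T}=n^{r+1}\det B_s$. This gives the formula. The first lower bound for $R$ follows from \eqref{eq:eta}.

For the walk $A_\lambda$ we have $\calV=\Pi_\lambda$. Put $d=\dist(\delta,\partial\calM)$ and fix $i$. The hyperplane through $\lambda$ parallel to all $\alpha_j$ with $j\ne i$ supports $\calM$. By \eqref{eq:saddle}, some $v$ outside this hyperplane has $m_v\ge cnd$. A chain from $v$ up to $\lambda$ uses the increment $\tilde\alpha_i$, and all its elements $v'$ have $m_{v'}\ge c'nd$. So $\{\hat v:m_v\ge c'nd\}$ generates $\hat\lambda$ and every $\tilde\alpha_i$, hence $\Lambda_0$.
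\end{proof}

\begin{remark}\label{rem:1}
The error in Theorem \ref{thm:B} is sharp. For the simple random walk on a homogeneous tree, $P=\ZZ$ and $\calV=\{\pm1\}$. Take $\omega=n-2k$ with $k\ge1$ fixed and $n\to\infty$, so that $R=m_{-1}=k$. By Theorem \ref{thm:1} with $L=\{1\}$, the ratio of $p(n;x)$ to the main term of Theorem \ref{thm:B} tends to
\[
\sqrt{2\pi k}\,k^ke^{-k}/k!=1-\tfrac1{12k}+\calO(k^{-2}).
\]
\end{remark}

\begin{remark}\label{rem:2}
The Poisson factor can matter even when $n\dist(\delta,\partial\calM)\to\infty$. A walk on a homogeneous tree with jumps of lengths $1$ and $4$ is irreducible and aperiodic, and has $\calV=\{0,\pm1,\pm2,\pm4\}$. Take $\omega=4n-k$ with $k$ odd and $k\sim\log n$. Then $m_2\sim k/2$ and $m_1\asymp k^{3/2}n^{-1/2}$. Theorem \ref{thm:1} applies with $L=\{2,4\}$, for which $\calG_L\asymp\calG_\calV$ and $\calP_L\sim m_1$. So the main term of Theorem \ref{thm:B} is too large here, by a factor of order $n^{1/2}k^{-3/2}$.
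\end{remark}

\appendix
\section{The exceptional case}\label{app}

Here we prove \eqref{eq:step3} for $\Phi=BC_r$ and $b<1$. We use coordinates in which $P=\ZZ^r$, $\alpha_i=e_i-e_{i+1}$ for $i<r$, and $\alpha_r=e_r$. The new feature is the pole of $(1+b^{-1}e^{-z_j})^{-1}$ at $z_j=\zeta=|\log b|+i\pi$. As in \cite{T}, we show that the residues are negligible by reducing to rank one.

If $\alpha_r\notin\Psi$, then $s_j>\tau=1+|\log b|$ whenever $e_j\in\Gamma$, and Step 3 needs no change. So assume that $\alpha_r\in\Psi_1$, and let $J=\{j:e_j\in\Psi_1\}$. Since $e_j\in\Lambda$ for $j\in J$, the torus $T$ splits off circles with coordinates $\theta_j$, $j\in J$. Choose $0\le\epsilon\le1/\sigma_1$ such that
\[
\big|s_j+\epsilon-|\log b|\big|\ge c/\sigma_1\qquad\text{for all }j\in J,
\]
and put $s'=\hat s+\epsilon\sum_{j\in J}e_j$.

\subsection*{Moving the contour}
Let $t_j=\max\{s_j,|\log b|\}+\frac1{10}$. Consider the region where $s_j\le\Re z_j\le t_j$ for $j\in J$, and the other coordinates of $\Re z$ are those of $\hat s$. If $r\ge2$, the building has a residue that is a thick generalized quadrangle with parameters $q_0,q_1$. Higman's inequality $q_0\le q_1^2$ (see \cite[1.2.3]{PaT}) gives $q_1b\ge\sqrt2$. Hence, in this region, $q_1^{-1}|e^{z_k-z_j}|\le e^{1/10}/\sqrt2<1$ for $j,k\in J$.

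Together with Claims \ref{cl:1}(b) and \ref{cl:3}, this shows that the series
\[
e^fu\,\bfc_\Gamma^{-1}\prod_{j\in J}(1+b^{-1}e^{-z_j})
\]
converges absolutely in the region. When $\Re z_j=t_j$ for all $j\in J$, so do the series $(1+b^{-1}e^{-z_j})^{-1}$. Thus $I$ is the integral in \eqref{eq:int}, taken over that torus. Move the variables $z_j$, one at a time, to $\Re z_j=s_j'$. There are no iterated residues, because $\Delta_1$ vanishes when $z_j=z_k$ for distinct $j,k\in J$. We obtain
\[
I=I'+\sum_{j\in J:\ s'_j<|\log b|}I_j .
\]
Here $I'$ is the integral over $\Re z=s'$, and $I_j$ is the integral of the residue at $z_j=\zeta$ over the remaining coordinates of that torus.

\subsection*{The main term}
By \eqref{eq:sigma} and Claim \ref{cl:1}(c), for $j\in J$ there are $v$ and $v-e_j$ in $L$ whose weights $m$ are at least $c\sigma_1$. Hence $D(\theta)\ge c\sigma_1$ when $\cos\theta_j<0$. On $\Re z=s'$, the function $(1+b^{-1}e^{-z_j})^{-1}$ and its derivatives are $\calO(\sigma_1^C)$ everywhere, and $\calO(1)$ when $\cos\theta_j\ge0$. So they are $\calO((1+D)^C)$, which Lemma \ref{lem:laplace} allows.

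Replacing $\hat s$ by $s'$ changes $F_i/F_i(\hat s)$ by $\calO(1/R)$, so \eqref{eq:cut} persists. So does \eqref{eq:du}, as $\epsilon\le1/K$. The exponent $f(z)-\ip z{\hat\omega}$ changes by a function of $\theta$ that is bounded together with its derivatives. By \eqref{eq:saddle}, its value at $0$ is $\calO(\epsilon^2\sigma_1+\epsilon K)=\calO(K/R)$. We absorb its exponential into the amplitude. Finally, $h_k(s')=h_k(\hat s)+\calO(U\Omega K^{\ell+1}/R)$ by the mean value theorem. Step 3 now gives \eqref{eq:step3} for $I'$.

\subsection*{The residues}
Fix $j$ and let $\Theta=\Phi\cap\RR e_j$. By Claim \ref{cl:1}(c), $L$ is the intersection of $\calV$ with a union of cosets of $\ZZ e_j$. So $f$ inherits $\Theta$-positivity from $\kappa$. Write $f=f_0+f_1$, where $f_0$ collects the terms $H^\Theta_\mu$ with $\mu_j=0$. Then $f_0$ does not depend on $z_j$, and $f_1(\hat s)\asymp\sigma_1$ by \eqref{eq:sigma}. Since $\bfc_\Theta$ vanishes at $z_j=\zeta$, for $l\ge1$ we have
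\[
\big|H^\Theta_{le_j}(\zeta e_j)\big|=b^l(1+q_r^{-1})\le\tfrac32,\qquad\text{while}\qquad H^\Theta_{le_j}(s)\ge2\cosh(ls_j)\ge2 .
\]

Let $z$ be obtained from $s'+i\theta$ by replacing its $j$th coordinate with $\zeta$, so that $\theta_j$ is a dummy variable. The last display gives $|f_1(z)|\le\frac45f_1(\hat s)$. Moreover $f_0(z)=f_0(\hat s+i\theta)+\calO(1)$, and
\[
f_0(\hat s)-\Re f_0(\hat s+i\theta)\ge\max\{0,\,D(\theta)-2f_1(\hat s)\}.
\]
Consequently,
\[
\Re f(z)\le f(\hat s)-c\,(D(\theta)+\sigma_1).
\]
We also have $\Re\ip z{\hat\omega}\ge\ip{\hat s}{\hat\omega}$, since $\omega$ has non-negative coordinates.

We integrate by parts in $I_j$ using $\mathcal T_2,\dots,\mathcal T_k$, which do not differentiate the variables indexed by $J$. Passing from $\hat s+i\theta$ to $z$ changes each $f_\alpha$ by $\calO(\sigma_1)$. So \eqref{eq:cut} holds at $z$, with $D+\sigma_1$ in place of $D$. The residue of $\Delta_1/\bfb_{\Psi_1}$ is $\calO(\sigma_1^C)$. By Claim \ref{cl:3}, $u$ and its derivatives at $z$ are $\calO(e^{CK}U)$. Since $\Omega_1\ge c\sigma_1^{-\ell_1}$, we obtain
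\[
|I_j|\le Ce^{f(\hat s)-\ip{\hat s}{\hat\omega}}\,e^{CK}U\Omega\int_T(D+\sigma_1)^Ce^{-c(D+\sigma_1)}\,d\theta
\le Ce^{f(\hat s)-\ip{\hat s}{\hat\omega}}\,GU\Omega\,e^{CK-cR},
\]
by Lemma \ref{lem:laplace}. This is absorbed by the error term in \eqref{eq:step3}, which completes the proof of Theorem \ref{thm:1}.

\end{document}
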